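# Kobayashi–Hitchin correspondence for filtered λ-flat sheaves with arbitrary characteristic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a good filtered $\lambda$-flat sheaf on a compact Kähler manifold with a simple normal crossing divisor is polystable if and only if it has an adapted Hermitian–Einstein metric. No condition is imposed on the characteristic numbers or on the residues, and irregular singularities are allowed. We also compute the $L^2$-norm of the curvature from the parabolic characteristic numbers. The Bogomolov–Gieseker inequality and the existence of pluri-harmonic metrics follow in the same generality.

# 1. Introduction

## 1.1. Background

### 1.1.1. Kobayashi–Hitchin correspondence

On a compact Kähler manifold, polystability is equivalent to the existence of a Hermitian–Einstein metric. This is due to Donaldson [Do1] and Uhlenbeck–Yau [UY] for vector bundles, to Hitchin and Simpson [S1] for Higgs bundles, and to Bando–Siu [BS] for reflexive sheaves.

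On the complement of a divisor $D$, a parabolic structure prescribes the growth of the metric. Simpson [S2] settled the case of curves. Biquard [Bi] studied smooth $D$, using Poincaré type Kähler metrics. Li–Narasimhan [LN] and Li [Li] studied parabolic bundles without Higgs field, using conical Kähler metrics.

### 1.1.2. Mochizuki's theorem and later work

Let $X$ be projective and let $D$ be a simple normal crossing divisor. Mochizuki [M1, Theorem 1.4] proved that a regular filtered Higgs bundle has an adapted pluri-harmonic metric exactly when it is polystable with trivial characteristic numbers. He extended this to regular $\lambda$-flat bundles [M2] and to good filtered $\lambda$-flat bundles, which may be irregular [M3, M4]. Recently Jiang and Li [JL2] proved the existence theorem and the Bogomolov–Gieseker inequality for regular Higgs sheaves on compact Kähler manifolds.

These existence theorems require the characteristic numbers to vanish. Their proofs perturb the parabolic structure to remove the nilpotent parts of the residues, and the vanishing is used in passing to the limit. For arbitrary characteristic numbers, an adapted Hermitian–Einstein metric for the original Kähler form is anticipated in [M1, §1.2.3], but the problem is left open there. Without a Higgs field, such metrics were constructed by Li–Tian [LT] on surfaces and by Jiang–Li [JL1] in any dimension.

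## 1.2. Main Purpose

### 1.2.1. The correspondence for arbitrary characteristic numbers

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, and let $D$ be a simple normal crossing divisor. Let $\lambda\in\mathbb C$, and let $(V_*,\mathbb D)$ be a good filtered $\lambda$-flat sheaf of rank $r$ on $(X,D)$. The definitions are in Chapter 3. Regular filtered Higgs bundles are the basic example, with $\lambda=0$.

Outside an analytic set $Z$ of codimension at least three, $V_*$ is a filtered bundle. We put $Y=X\setminus(D\cup Z)$. Let $h_1$ be an ordinary metric of $V_*$. The functions $t$ and $\rho$ of §2.4 are comparable to $-\log\operatorname{dist}(\cdot,D)$ and $-\log\operatorname{dist}(\cdot,Z)$ near those sets.

**Theorem 1.1** (Propositions 5.1, 5.2 and 6.4). *$(V_*,\mathbb D)$ is $\mu_\omega$-polystable if and only if $(V,\mathbb D)|_Y$ has an adapted metric $h$ which is Hermitian–Einstein with respect to $\omega$. The metric is unique up to constant factors on the summands of an orthogonal decomposition, and*
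$$|\log(h_1^{-1}h)|\le C(\log t+\rho).$$

**Theorem 1.2** (Chapter 7). *Let $n\ge2$, and let $h$ be as in Theorem 1.1. Let $F(h)^\perp$ be the trace-free part of its curvature. Then*
$$\int_Y|F(h)^\perp|^2\,\frac{\omega^n}{n!}=\frac{8\pi^2}{(n-2)!}\int_X\left(\frac{\operatorname{par-c}_1(V_*)^2}{2r}-\operatorname{par-ch}_2(V_*)\right)\omega^{n-2}.$$

**Corollary 1.3.** *Let $n\ge 2$.*

1. *If $(V_*,\mathbb D)$ is $\mu_\omega$-polystable, the integral on the right is non-negative. It vanishes if and only if $F(h)^\perp=0$.*
2. *$(V_*,\mathbb D)$ has an adapted pluri-harmonic metric if and only if it is $\mu_\omega$-polystable and $\operatorname{par-deg}_\omega V_*=\int_X\operatorname{par-ch}_2(V_*)\,\omega^{n-2}=0$.*

To our knowledge, Theorems 1.1 and 1.2 are new already for regular Higgs bundles on projective surfaces. Corollary 1.3 extends the results of [M4] from projective to Kähler manifolds. It extends the inequality and the existence statement of [JL2] to all $\lambda$ and to irregular singularities.

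**Remark 1.4.** For filtered bundles $Z$ is empty, and $h$ differs from $h_1$ by at most a power of $t$. This is optimal apart from the exponent, as the norm estimate on curves [S2] shows when a residue has a non-zero nilpotent part.

**Remark 1.5.** Goodness is automatic in the regular case. In the irregular case we require it at every point of $D$, as in [M4], so turning points are not treated. We make no claim about the convergence of the particular approximating metrics of [M1].

### 1.2.2. Strategy for the existence theorem

We neither perturb the Higgs bundle nor restrict it to curves. The main step is to construct an initial metric for the given object. It has two parts.

**(1)** Locally, we embed $V$ in a trivial bundle of large rank with a diagonal metric. The embedding uses approximate eigensections of $\mathbb D$. They are defined by conditions along the individual components of $D$, so no compatibility at the crossings is needed.

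**(2)** The second fundamental form of the embedding may be large, but it enters the curvature with a sign. Its trace therefore controls it, and the trace has a potential of size $\log t+\rho$.

We then solve Dirichlet problems on an exhaustion of $Y$, using this potential as a barrier.

The exhaustion method follows [S1, M5], and the use of stability follows [UY, S1]. Logarithmic weights for nilpotent residues appear in [S2, Bi]. Kernel filtrations of residues and scalar barriers also appear in [JL2]. Our gluing is modelled on that of quasi-plurisubharmonic functions [Dm].

### 1.2.3. Strategy for the energy identity

The Dirichlet solutions give an upper bound for the energy, as in [S1, Proposition 3.5]. The positivity of Donaldson's secondary form gives the lower bound.

## 1.3. Outline

Chapter 2 collects analytic preliminaries, and Chapter 3 concerns filtered sheaves. The initial metric is constructed in Chapter 4. Theorem 1.1 is proved in Chapters 5 and 6, and Theorem 1.2 in Chapter 7.

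# 2. Preliminary

We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\Delta=\Lambda dd^c$ and $c=1+|\lambda|^2$. Functions are integrated against $\omega^n/n!$. A form is *$\Omega$-bounded* if its norm is bounded with respect to the positive $(1,1)$-form $\Omega$ and the bundle metric in question.

## 2.1. Metrics on λ-flat bundles

We use the formalism of [M2]. A $\lambda$-flat bundle is a holomorphic bundle with an operator $\mathbb D=\bar\partial+\mathbb D'$ such that $\mathbb D'(fv)=\lambda\,\partial f\,v+f\,\mathbb D'v$ and $\mathbb D^2=0$.

A metric $h$ has a Chern connection $\bar\partial+\partial_h$ with curvature $R=R(h)$. Put
$$\theta=c^{-1}(\mathbb D'-\lambda\partial_h),\qquad \mathbb D_h^\star=\partial_h-\bar\lambda\bar\partial+c\,\theta^\dagger,\qquad F=F(h)=c^{-1}[\mathbb D,\mathbb D_h^\star].$$
We have $(\mathbb D^\star_h)^2=0$, and flatness gives
$$\bar\partial\theta=-\tfrac\lambda cR,\qquad \theta^2=-\tfrac\lambda c\,\partial_h\theta,\qquad F=R+c[\theta,\theta^\dagger]+\partial_h\theta+\bar\partial\theta^\dagger.\tag{2.1}$$
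For a real constant $\gamma$, put $E(h)=\sqrt{-1}\Lambda F(h)-\gamma$. The metric is *Hermitian–Einstein* if $E(h)=0$ for some $\gamma$, and *pluri-harmonic* if $F(h)=0$.

**Lemma 2.1.** *We have*
$$(\operatorname{tr}F^2)^{2,2}=\operatorname{tr}R^2+2c\,\bar\partial\operatorname{tr}(\partial_h\theta\wedge\theta^\dagger),\tag{2.2}$$
$$\operatorname{tr}F^2\wedge\frac{\omega^{n-2}}{(n-2)!}=\bigl(|F|^2-|\Lambda F|^2\bigr)\frac{\omega^n}{n!}.\tag{2.3}$$

**Proof.** The left side of (2.2) expands to
$$\operatorname{tr}R^2+2c\operatorname{tr}(R[\theta,\theta^\dagger])-2c^2\operatorname{tr}(\theta^2\theta^{\dagger2})+2\operatorname{tr}(\partial_h\theta\wedge\bar\partial\theta^\dagger).$$
By (2.1), the third term is $|\lambda|^2$ times the fourth. By (2.1) and the Bianchi identity, $\bar\partial\partial_h\theta=[R,\theta]$. Hence
$$\bar\partial\operatorname{tr}(\partial_h\theta\wedge\theta^\dagger)=\operatorname{tr}(R[\theta,\theta^\dagger])+\operatorname{tr}(\partial_h\theta\wedge\bar\partial\theta^\dagger),$$
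and (2.2) follows. Formula (2.3) is the Hodge–Riemann relation, since $F^{1,1}$ is skew-adjoint and $F^{0,2}=(F^{2,0})^\dagger$. ∎

Let $h'=he^s$ with $s$ self-adjoint, and put $h_\tau=he^{\tau s}$. The form
$$\Pi_\tau=-\tfrac{\sqrt{-1}}c\operatorname{tr}(\mathbb Ds\wedge\mathbb D^\star_{h_\tau}s)^{1,1}$$
is semipositive, and $\Lambda\Pi_\tau=c^{-1}|\mathbb Ds|^2_{h_\tau}$. Put $\Pi=\int_0^1\Pi_\tau\,d\tau$ and $\Pi'=\int_0^1(1-\tau)\Pi_\tau\,d\tau$.

**Lemma 2.2.** *The following hold, the last one weakly:*
$$\operatorname{tr}\bigl(s(E(h')-E(h))\bigr)=\Lambda\Pi-\tfrac12\Delta|s|^2,\tag{2.4}$$
$$\bigl(\operatorname{tr}F(h')^2-\operatorname{tr}F(h)^2\bigr)^{2,2}=2dd^c\bigl(\sqrt{-1}\operatorname{tr}(sF(h))^{1,1}+\Pi'\bigr),\tag{2.5}$$
$$\Delta|s|\ge-|E(h)|_h-|E(h')|_{h'}.\tag{2.6}$$

**Proof.** We have $\mathbb D^\star_{h_\tau}=e^{-\tau s}\mathbb D_h^\star e^{\tau s}$, so $\partial_\tau F=c^{-1}\mathbb D\mathbb D^\star s$. Both operators annihilate $F$, and on traces their composite is $c\,\bar\partial\partial$. Therefore
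$$\partial_\tau\sqrt{-1}\operatorname{tr}(sF)^{1,1}=\Pi_\tau-\tfrac12dd^c|s|^2,\qquad \partial_\tau(\operatorname{tr}F^2)^{2,2}=2dd^c\sqrt{-1}\operatorname{tr}(sF)^{1,1}.$$
Integration gives (2.4) and (2.5). For $q=(\epsilon+|s|^2)^{1/2}$ we have $|\partial q|^2\le\Lambda\Pi$. So (2.4) gives (2.6) for $q$, and we let $\epsilon\to0$. ∎

Let $W$ be a Hermitian holomorphic bundle with an operator $\mathbb D'$ satisfying the Leibniz rule, not necessarily flat. Define $\theta_W$ as above, and put $K=R+c[\theta,\theta^\dagger]$. Let $V\subset W$ be an invariant holomorphic subbundle with orthogonal projection $\pi$. Put $\beta=(1-\pi)\partial_h|_V$ and $\beta'=\pi\theta_W(1-\pi)$.

**Lemma 2.3.** *For a tangent vector $\xi$ of type $(1,0)$,*
$$\begin{aligned}R_V(\xi,\bar\xi)&=\pi R_W(\xi,\bar\xi)\pi-\beta_\xi^*\beta_\xi,\\ K_V(\xi,\bar\xi)&=\pi K_W(\xi,\bar\xi)\pi-c^{-1}\beta_\xi^*\beta_\xi-c\,\beta'_\xi\beta'^*_\xi,\\ \theta_V^2&=\pi\theta_W^2\pi+\tfrac\lambda c\,\beta'\wedge\beta.\end{aligned}$$
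*In particular,*
$$\sqrt{-1}\Lambda\operatorname{tr}R_V=\operatorname{tr}(\pi\sqrt{-1}\Lambda K_W)-c^{-1}|\mathbb D\pi|^2.\tag{2.7}$$

**Proof.** The first line is the Gauss equation. We have $\theta_V=\pi\theta_W\pi$, and invariance gives $(1-\pi)\theta_W\pi=-\frac\lambda c\beta$. The other two lines follow by block multiplication. Finally, $|\mathbb D\pi|^2=|\beta|^2+c^2|\beta'|^2$. ∎

## 2.2. Review of some known results

**Proposition 2.4** (Donaldson, Simpson). *Fix $\gamma$.*

1. *Consider a $\lambda$-flat bundle with a metric $h_0$ on a compact connected Kähler manifold with non-empty smooth boundary. There is a metric $h$, smooth up to the boundary, with $E(h)=0$ and with $h=h_0$ on the boundary.*
2. *A sequence of solutions of $E(h)=0$ which converges locally in $C^0$ converges locally in $C^\infty$.*

**Proof.** For $\lambda=0$, see [Do2], [S1, §6] and [ZZZ, Theorem 5.1]. We recall the argument, which does not depend on $\lambda$; compare [M2, §2.3].

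In a holomorphic frame, $E(h)$ is $-h^{-1}\Delta h$ plus terms at most quadratic in $dh$. Run the flow $h^{-1}\partial_\tau h=-E(h)$ with fixed boundary values. The computation in Lemma 2.2, with $s=E$, gives $(\partial_\tau-\Delta)|E|\le0$. Since $E$ vanishes on the boundary, $\sup|E|$ decays exponentially. So the metrics converge in $C^0$ at the end of the interval of existence.

Convergence in $C^0$ and a bound for $E$ give $L^p_2$-bounds by the rescaling argument of [S1, Lemma 6.4]. That argument uses only the above form of the equation. Long time existence, convergence of the flow, and the second claim follow. ∎

We also use the following two theorems.

- **Uhlenbeck–Yau [UY].** Let $\pi$ be a locally $L^2_1$ orthogonal projection of a holomorphic bundle with $(1-\pi)\bar\partial\pi=0$. Then, outside an analytic set of codimension at least two, $\pi$ is the projection onto a saturated coherent subsheaf.
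- **Levi's extension theorems [Siu].** Meromorphic functions extend across analytic sets of codimension at least two. A meromorphic function on a punctured disc times a polydisc extends across the puncture if its restrictions to a set of discs of positive measure do.

## 2.3. Almost commuting matrices

**Lemma 2.5.** *Let $A_1,\dots,A_n$ be $r\times r$ matrices such that all $[A_j,A_k]$ and $[A_j,A_k^*]$ have norm at most $1$. Then the following are bounded in terms of $n$ and $r$:*

1. *$\operatorname{tr}([A_i,A_j]A_k^*)$;*
2. *$|A_j|^2-\sum|\alpha|^2$, where $\alpha$ runs over the eigenvalues of $A_j$.*

**Proof.** The second claim is Henrici's inequality [He], also used in [M1, §2.4].

For the first, it suffices to bound $\operatorname{tr}([H_i,H_j]H_k)$ for Hermitian matrices with bounded commutators. We may assume that they are trace-free, and we use induction on $r$. Let $M$ be the largest operator norm of the $H_j$. We may assume $M\ge1$.

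A matrix attaining $M$ has a spectral gap of length at least $M/r$. Split $\mathbb C^r$ at that gap. The off-diagonal blocks of every $H_j$ are $O(M^{-1})$, so the diagonal blocks still have bounded commutators. The cubic trace differs from the sum of those of the diagonal blocks by $O(M\cdot M^{-2})$. ∎

## 2.4. Cut-off functions

Let $D=\bigcup D_i$, and let $Z$ be analytic of codimension at least three. If both are empty, Theorem 1.1 is Simpson's theorem [S1] (see [M2, §2.3] for general $\lambda$), and Theorem 1.2 follows from Lemma 2.1. So we assume $D\cup Z\ne\emptyset$.

Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$, normed so that $t_i=-\log|\sigma_i|^2\ge1$. Let $\delta\le e^{-1}$ be a smooth function on $X\setminus Z$, comparable to the distance to $Z$, with $|d\delta|\le C$ and $|\nabla^2\delta|\le C/\delta$. If $Z=\emptyset$, take $\delta=e^{-1}$. Put
$$t=3+\sum t_i,\qquad \rho=-\log\delta,\qquad \varphi=t+\rho,\qquad L=\log t+\rho,\qquad w=t^{1/2}\delta^{-3/2}.$$
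Note that $L^k\le C_k\,\delta w$ for every $k$. For large $A$, the form
$$\omega_P=A\omega-\sum dd^c\log t_i$$
is a Poincaré type Kähler form. Put $\omega_1=\omega_P+\delta^{-2}\omega$.

Choose a smooth probability density $\psi$ supported in $[1,2]$, and put
$$\chi_T=\int\Bigl(1-\frac{\varphi}{Ty}\Bigr)_+\psi(y)\,dy.$$
This is a smooth convex function of $\varphi$. It has compact support in $Y$ and increases to $1$ as $T\to\infty$. Direct differentiation gives
$$|d\chi_T|_{\omega_1}+|dd^c\chi_T|_{\omega_1}\le C\min(1,\varphi/T),\qquad dd^c\chi_T\ge-CT^{-1}\delta^{-2}\omega.\tag{2.8}$$
For $f=t^a\delta^{-b}$ it also gives, uniformly in $T$,
$$|dd^c(f\chi_T)|_{\omega_1}\le Cf.\tag{2.9}$$

Below, statements involving $\omega^{n-2}$ are made only for $n\ge2$.

**Lemma 2.6.**

1. *For every $k$, the forms $L^kw\delta^{-2}\omega_1\wedge\omega^{n-1}$ and $L^kw\,\omega_1^2\wedge\omega^{n-2}$ are integrable.*
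2. *The integrals $\int t\,(|\Delta\chi_T|+|d\chi_T|)$ are bounded.*
3. *Suppose that, locally on $X$ and for every $\epsilon>0$, we have $|f|\le\epsilon t+C_\epsilon(L+|\log\operatorname{dist}(\cdot,Z')|)$, with $Z'$ analytic of codimension at least two. Then $\int|f|(|\Delta\chi_T|+|d\chi_T|)\to0$. If moreover $\Delta f\ge-C$ on $Y$, the same inequality holds weakly on $X$.*

**Proof.** The set $Z$ is covered by $O(\epsilon^{6-2n})$ balls of radius $\epsilon$. So on a coordinate slice of complex codimension $j\le2$, the set $\{\delta<\epsilon\}$ has measure $O(\epsilon^{6-2j})$, uniformly in the slice. With $p_i=|z_i|^{-2}t_i^{-2}$, the densities in the first claim are bounded by
$$CL^kt^{1/2}\Bigl(\delta^{-11/2}+\delta^{-7/2}\sum p_i+\delta^{-3/2}\sum_{i\ne j}p_ip_j\Bigr).$$
Integrate first over the slices on which the factors $p_i$ are constant, using Hölder's inequality. What remains converges because $\int^\infty x^{-3/2}(\log x)^k\,dx<\infty$.

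On the support of $\chi_T$ we have $t\le2T$ and $|\Delta\chi_T|\le C(T^{-2}|d\varphi|^2+T^{-1}\delta^{-2})$. Also $\int_{t\le2T}|d\varphi|^2=O(T)$ and $d\varphi\in L^1$. This proves the second claim.

The same slicing shows that $(L+|\log\operatorname{dist}(\cdot,Z')|)\Lambda\omega_1$ is integrable. The convergence in the third claim now follows from the second claim, (2.8) and dominated convergence. For the last assertion, test against $\zeta\chi_T$ with $\zeta\ge0$ smooth on $X$. ∎

We call a smooth form $\Omega=dd^cu+C(\log t)\,\omega$ on $Y$ *controlling* if $\Omega\ge\omega_P$ and $|u|\le C'L$. Sums of controlling forms are controlling. One example is
$$\omega_0=(A+1)(\log t)\,\omega-\sum dd^c\log t_i.$$

**Lemma 2.7.** *Let $\Omega$ be controlling, and put $\widehat\Omega=\Omega+\omega_1$. Then*
$$w\delta^{-2}\,\Omega\wedge\omega^{n-1},\qquad w\,\widehat\Omega\wedge\omega_1\wedge\omega^{n-2},\qquad\delta^{-1}\widehat\Omega^2\wedge\omega^{n-2}$$
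*are integrable. There is a function $b$ such that $|b|\le CL$ and $\Delta b-\Lambda\Omega$ is constant on $Y$.*

**Proof.** Multiply by $\chi_T$, move $dd^c$ off $u$, and use (2.9). We obtain
$$\int\chi_Tw\delta^{-2}\Omega\wedge\omega^{n-1}\le C\int Lw\delta^{-2}\omega_1\wedge\omega^{n-1},$$
$$\int\chi_Tw\,\Omega\wedge\omega_P\wedge\omega^{n-2}\le C\int Lw\,\omega_1^2\wedge\omega^{n-2}.$$
With Lemma 2.6, these give the first two claims. Since $\pm dd^cu\le CL\Omega$, the same argument gives
$$\int\chi_T\delta^{-1}\Omega^2\wedge\omega^{n-2}\le C\int L^2\delta^{-1}\,\omega_1\wedge\Omega\wedge\omega^{n-2}<\infty.$$
Finally, $\log t\in L^p(X)$ for every finite $p$. So $\Delta v=nC\log t-\text{const}$ has a bounded solution, and we take $b=u+v$. ∎

# 3. Good Filtered λ-Flat Sheaves

## 3.1. Definitions

A *filtered sheaf* $V_*$ is a coherent $\mathcal O_X(*D)$-module $V$ with an increasing family of coherent reflexive lattices $P_aV$, indexed by real tuples $a=(a_i)$. We require
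$$P_{a+m}V=P_aV\Bigl(\sum m_iD_i\Bigr),\qquad P_aV=\bigcap_i{}^iP_{a_i},\qquad\text{where }{}^iP_b=\bigcup_{a_i=b}P_aV,$$
for all integer tuples $m$. Each filtration ${}^iP$ is right continuous and has a finite set $\mathrm{Par}_i$ of jumps, or *weights*, in $]-1,0]$. We put ${}^i\mathrm{Gr}_b={}^iP_b/{}^iP_{<b}$.

These are the reflexive saturated filtered sheaves of [M1, §3.2]. Outside an analytic set $Z$ of codimension at least three, $V_*$ is a filtered bundle, that is, locally a direct sum of filtered line bundles [M1, §3.1.4]. Duals, saturated subsheaves and pull-backs by ramified coverings $z_i\mapsto z_i^e$ carry induced filtrations.

Put $\mathrm{wt}_i=\sum_{b\in\mathrm{Par}_i}b\operatorname{rank}{}^i\mathrm{Gr}_b$, and
$$\operatorname{par-c}_1V_*=c_1(P_0V)-\sum\mathrm{wt}_i[D_i],\qquad\operatorname{par-deg}_\omega V_*=\int_X\operatorname{par-c}_1(V_*)\,\omega^{n-1}.$$
The slope $\mu_\omega$ is the degree divided by the rank.

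For rational weights, $V_*|_{X\setminus Z}$ is a vector bundle on a root orbifold. Its second Chern character is $\operatorname{par-ch}_2V_*\in H^4(X\setminus Z,\mathbb R)=H^4(X,\mathbb R)$. For real weights we take the limit over rational approximations, keeping the lattices fixed. The limit exists by the proof of Proposition 4.6. For the comparison with the formula of [M1, §3.1.5], see [IS, Ta].

Let $\mathbb D$ be a flat $\lambda$-connection on $V$. Near $P\in D$, write $D=\{z_1\cdots z_\ell=0\}$. A hat denotes formal completion at $P$.

**Definition 3.1** (cf. [M3, M4]). $(V_*,\mathbb D)$ is *good* if the following holds at every $P\in D$, after a ramified covering. There are finitely many meromorphic germs $\mathfrak a$, with poles along $D$, and a decomposition
$$(\widehat V_*,\mathbb D)=\bigoplus_{\mathfrak a}(\widehat V_{\mathfrak a*},\mathbb D_{\mathfrak a})$$
such that:

- $\mathbb D_{\mathfrak a}-d\mathfrak a$ is logarithmic for every lattice $P_a\widehat V_{\mathfrak a}$;
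- for $\mathfrak a\ne\mathfrak b$, the difference $\mathfrak a-\mathfrak b$ is a unit times $z^{-m(\mathfrak a,\mathfrak b)}$, with $m(\mathfrak a,\mathfrak b)\in\mathbb Z_{\ge0}^\ell\setminus\{0\}$.

We put $m(\mathfrak a,\mathfrak a)=0$. The regular case is that in which only $\mathfrak a=0$ occurs. Stability is tested on saturated $\mathbb D$-invariant subsheaves. Polystable means a direct sum of stable objects of equal slope.

Put $\partial_j=z_j\,\partial/\partial z_j$ for $j\le\ell$, and $\partial_j=\partial/\partial z_j$ for $j>\ell$. Let $\vartheta_j$ be the dual one-forms. For fixed $\mathfrak a$, the operators
$$\nabla^{\mathfrak a}_j=\mathbb D(\partial_j)-\partial_j\mathfrak a$$
commute and preserve the lattices of $\widehat V_{\mathfrak a}$. On $\widehat V_{\mathfrak b}$ we have $\nabla_i^{\mathfrak a}=\nabla_i^{\mathfrak b}+\partial_i(\mathfrak b-\mathfrak a)$. With $m=m(\mathfrak a,\mathfrak b)$ and $i\le\ell$, there are two cases.

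- **(A)** If $m_i>0$, then $\partial_i(\mathfrak b-\mathfrak a)$ is a unit times $z^{-m}$. So $\nabla_i^{\mathfrak a}$ raises the ${}^iP$-order of every non-zero element of $\widehat V_{\mathfrak b}$ by exactly $m_i$.
- **(B)** If $m_i=0$, then $\partial_i(\mathfrak b-\mathfrak a)\in z_iz^{-m}\mathcal O$. So $\nabla_i^{\mathfrak a}$ and $\nabla_i^{\mathfrak b}$ agree on ${}^i\mathrm{Gr}\,\widehat V_{\mathfrak b}$.

By (A), there are no non-zero morphisms $\widehat V_{\mathfrak a*}\to\widehat V_{\mathfrak b*}$ for $\mathfrak a\ne\mathfrak b$. Hence direct summands of good objects are good. Duals are also good.

## 3.2. Ordinary metrics and the degree of subsheaves

On a small chart $U$, choose generators $\xi$ of $P_aV^\vee$ for each tuple $a$ of weights of $V^\vee$. Put
$$h_{1,U}(v,v)=\sum_a\sum_\xi|z|^{2a}|\xi(v)|^2,\qquad|z|^{2a}=\prod|z_i|^{2a_i}.$$
Different choices give mutually bounded metrics. An *ordinary metric* is a finite sum $h_1=\sum g_U^2h_{1,U}$, with cut-off functions $g_U\ge0$ having no common zero. Near a point outside $Z$, it is comparable to the usual diagonal metric in a frame splitting $V_*$.

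**Definition 3.2.** A metric $h$ on $V|_Y$ is *adapted* if $|\log(h_1^{-1}h)|\le\epsilon t+C_\epsilon\rho$ for every $\epsilon>0$.

This is a two-sided form of the condition in [M1, §3.5]. It implies that, on $X\setminus Z$, the lattice $P_aV$ consists of the holomorphic sections with $|v|_h=O(\prod|z_i|^{-a_i-\epsilon})$ for all $\epsilon>0$.

Let $V'\subset V$ be saturated. Let $h_{\det V'}$ be the product of a smooth metric on $\det P_0V'$ and $\prod|\sigma_i|^{-2\mathrm{wt}_i(V')}$. Its curvature is smooth on $X$ and represents $-2\pi\sqrt{-1}\operatorname{par-c}_1V'_*$. We put
$$\gamma=2\pi n\,\mu_\omega(V_*)\Big/\int_X\omega^n,$$
and we choose $h_{\det V}$ so that $\sqrt{-1}\Lambda R(h_{\det V})=r\gamma$.

**Lemma 3.3.** *We have $|\log(\det h_1/h_{\det V})|\le C\rho$. For every adapted $h$ and every saturated $V'$,*
$$\lim_{T\to\infty}\int\chi_T\sqrt{-1}\operatorname{tr}R(V',h)\wedge\omega^{n-1}=2\pi\operatorname{par-deg}_\omega V'_*.$$

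**Proof.** By the Cauchy–Binet formula, $\det(h_1|_{V'})/h_{\det V'}$ is locally comparable to a finite sum $\sum|g_J|^2|z|^{2b_J}$. Here $g_J$ is holomorphic and not divisible by any $z_i$ with $i\le\ell$.

At generic points of $D$, the subsheaf $V'_*$ is a filtered subbundle, so the sum is bounded above and below there. Hence $b_J\ge0$, and the sum vanishes only on an analytic set $Z'$ of codimension at least two. If $V'=V$, then $Z'\subset Z$. Rounding the exponents up to integers does not change $Z'$. By Łojasiewicz's inequality, the sum is bounded below by a power of $\operatorname{dist}(\cdot,Z')$. This proves the first claim.

It also shows that $f=\log(\det(h|_{V'})/h_{\det V'})$ satisfies the hypothesis of Lemma 2.6(3). The two curvature forms differ by $dd^cf$, which has no singular part in $Y$ because $\operatorname{codim}Z'\ge2$. Since $\int f\Delta\chi_T\to0$, the second claim follows. ∎

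## 3.3. Eigenvalues of the residues

**Lemma 3.4.**

1. *If $\lambda=0$, the eigenvalues of $\theta$, viewed as multivalued one-forms on $Y$, are closed.*
2. *For any $\lambda$, the linear endomorphism of ${}^i\mathrm{Gr}_b\widehat V_{\mathfrak a}$ induced by $\nabla_i^{\mathfrak a}$ has constant eigenvalues.*

**Proof.** Let $\lambda=0$. The projectors onto the $\widehat V_{\mathfrak a}$ are characterized by finitely many analytic equations. They are complementary idempotents, they preserve the lattices, they commute with $\theta$, and they make $\theta-d\mathfrak a$ logarithmic on their images. By Artin's approximation theorem [Ar], the decomposition therefore converges. So each eigenvalue is locally of the form $d\mathfrak a+\sum b_j\vartheta_j$, with $b_j$ bounded and multivalued.

Take a component of the spectral variety, close it up in the projective completion of $T^*X$, and resolve it. We get a compact Kähler manifold $\Sigma$, in which we may assume that the preimage $B$ of $D$ has simple normal crossings. Let $\alpha$ be the tautological one-form. By the local expression, $d\alpha=\sum db_j\wedge\vartheta_j$ is logarithmic along $B$.

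By Deligne's theorem [De], [PS, Chapter 4], the map $H^0(\Sigma,\Omega^2(\log B))\to H^2(\Sigma\setminus B,\mathbb C)$ is injective. Since $d\alpha$ is exact on $\Sigma\setminus B$, it vanishes. The residues of the closed logarithmic forms $\alpha-d\mathfrak a$ are constant, which gives the second claim for $\lambda=0$.

If $\lambda\ne0$, the endomorphism commutes with $\nabla_j^{\mathfrak a}$ for $j\ne i$. So the coefficients of its characteristic polynomial are annihilated by every $\lambda\partial_j$. ∎

# 4. An Initial Metric

## 4.1. Construction of local generators

We work with germs at $P$, on the covering of Definition 3.1, and we take $t_i=-\log|z_i|^2$. The case $P\notin D$ is included as $\ell=0$. Let $\mathrm{Sp}_i$ be the finite set of eigenvalues in Lemma 3.4(2), for all $\mathfrak a$ and all $b\in\mathrm{Par}_i$.

An element $s\in P_a\widehat V_{\mathfrak b}$ *satisfies $C_i(\alpha,k)$* if
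$$(\nabla_i^{\mathfrak b}-\alpha)^ks\in{}^iP_{<a_i}.$$
This condition is $\widehat{\mathcal O}$-linear and is preserved by all $\nabla_j^{\mathfrak b}$.

Choose polynomials $p_\alpha$, for $\alpha\in\mathrm{Sp}_i$, such that $\sum p_\alpha=1$ and $p_\alpha$ is divisible by $\prod_{\alpha'\ne\alpha}(x-\alpha')^r$. If $a_i\in\mathrm{Par}_i$, then
$$s=\sum_\alpha p_\alpha(\nabla^{\mathfrak b}_i)s.$$
The term indexed by $\alpha$ satisfies $C_i(\alpha,r)$, and it keeps every condition $C_j$, $j\ne i$, that $s$ satisfies. We call this *splitting $s$ at $i$*.

A *label* is a tuple $\nu=(\mathfrak a,a,\alpha,k)$ with $a_i\in\mathrm{Par}_i$, $\alpha_i\in\mathrm{Sp}_i$ and $1\le k_i\le r$. We put $\alpha_j=0$ for $j>\ell$, and
$$\kappa_\nu=\prod|z_i|^{2a_i}t_i^{-2k_i},\qquad\Theta_\nu=d\mathfrak a+\sum_{i\le\ell}(\alpha_i+\lambda a_i)\vartheta_i.$$
Let $\mathcal M_{\nu,\mathfrak b}\subset P_a\widehat V_{\mathfrak b}$ consist of the elements satisfying $C_i(\alpha_i,k_i)$ for all $i$ with $m_i(\mathfrak a,\mathfrak b)=0$. Fix $N=r+2$.

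The formal decomposition need not converge. The next lemma replaces it by convergent modules.

**Lemma 4.1.** *There is a submodule $Q_\nu\subset P_aV$ with*
$$\widehat Q_\nu=\bigoplus_{\mathfrak b}z^{Nm(\mathfrak a,\mathfrak b)}\mathcal M_{\nu,\mathfrak b}.$$

**Proof.** Let $Q_\nu$ consist of the $s\in P_aV$ such that, for all $i$,
$$(\nabla_i^{\mathfrak a})^js\in{}^iP_{a_i}\quad(1\le j\le N),\qquad(\nabla_i^{\mathfrak a}-\alpha_i)^{k_i}s\in{}^iP_{<a_i}.$$
Impose these conditions in the order listed. By the Leibniz rule, each is $\mathcal O$-linear on the module cut out by the preceding ones. So $Q_\nu$ is obtained by taking successive kernels. By flatness of $\widehat{\mathcal O}$, its completion is defined by the same conditions.

We test them on each $\widehat V_{\mathfrak b}$. In case (A), the first conditions say that $s\in z_i^{Nm_i}\cdot{}^iP_{a_i}$. The last is then automatic, because $k_i<N$. In case (B), the first conditions are automatic and the last is $C_i(\alpha_i,k_i)$. ∎

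Choose finitely many generators of each $Q_\nu$, and list them all as $s_1,\dots,s_M$. Each index $p$ inherits a label.

**Lemma 4.2.** *The $s_p$ with a given weight $a$ generate $P_aV$. Near $P$ we have*
$$\mathbb Ds_p=\Bigl(d\mathfrak a_p+\sum_i\alpha_{p,i}\vartheta_i\Bigr)s_p+\sum_q\eta_{qp}s_q,$$
*with logarithmic one-forms $\eta_{qp}$ satisfying*
$$(\kappa_p/\kappa_q)^{1/2}\,|\eta_{qp}|_{\omega_P}\bigl(1+|\Theta_p-\Theta_q|_{\omega_P}\bigr)\le C.\tag{4.1}$$

**Proof.** By faithful flatness, membership in a submodule can be checked after completion. The first claim follows by splitting at every $i$, since $\mathcal M_{\nu,\mathfrak a}\subset\widehat Q_\nu$.

Fix $\nu$ and $j$. Call a pair $(z^\mu,\nu')$, with $\mu\in\mathbb Z^\ell_{\ge0}$, *admissible* if (4.1) holds for the labels $\nu,\nu'$ with $\eta=z^\mu\vartheta_j$. It suffices to show that $(\nabla_j^{\mathfrak a}-\alpha_j)\widehat Q_\nu$ lies in the sum of the modules $z^\mu\widehat Q_{\nu'}$ over admissible pairs.

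Take $s'\in\mathcal M_{\nu,\mathfrak b}$. Put $m=m(\mathfrak a,\mathfrak b)$, with $m_j=0$ for $j>\ell$. Then $(\nabla_j^{\mathfrak a}-\alpha_j)(z^{Nm}s')=z^{(N-1)m}s''$, where
$$s''=z^m(\nabla_j^{\mathfrak b}-\alpha_j)s'+z^m\bigl(\partial_j(\mathfrak b-\mathfrak a)+\lambda Nm_j\bigr)s'\in\mathcal M_{\nu,\mathfrak b}.$$
If $j\le\ell$ and $m_j=0$, then by (B) the element $s''$ also satisfies $C_j(\alpha_j,k_j-1)$.

Split $s''$ at every $i$ with $m_i>0$. This produces elements of modules $\mathcal M_{\nu',\mathfrak b}\subset\widehat Q_{\nu'}$ with $\nu'=(\mathfrak b,a,\alpha',k')$, where $\alpha'$ and $k'$ differ from $\alpha$ and $k$ only at those indices. We have
$$1+|\Theta_\nu-\Theta_{\nu'}|_{\omega_P}\le C|z^{-m}|\prod_{m_i>0}t_i.$$
Since $N-1\ge2$, the factor $z^{(N-1)m}$ absorbs this term, together with any powers of the $t_i$ with $m_i>0$. It remains to absorb $|\vartheta_j|_{\omega_P}$, which is bounded for $j>\ell$ and comparable to $t_j$ otherwise.

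- If $j>\ell$ or $m_j>0$, nothing more is needed.
- If $j\le\ell$, $m_j=0$ and $k_j>1$, we may take $k'_j=k_j-1$. The ratio of weights then contributes $t_j^{-1}$.
- If $j\le\ell$, $m_j=0$ and $k_j=1$, then $s''\in{}^jP_{<a_j}$. Replace $a_j$ by the next lower jump. If this is at most $-1$, factor out $z_j$ to return it to $\mathrm{Par}_j$. Then split at $j$ as well. The ratio of weights and the monomial together contribute a positive power of $|z_j|$. This absorbs all powers of $t_j$, including the new one in $\Theta_\nu-\Theta_{\nu'}$.

So all the pairs that occur are admissible. ∎

**Lemma 4.3.** *Every point of $X$ has a neighbourhood $U$ with an embedding $V\subset W_U$ over $U\cap Y$, as in Lemma 2.3, such that:*

- *$R_W$, $[\theta_W,\theta_W^\dagger]$ and $\theta_W^2$ are $\omega_P$-bounded;*
- *the induced metric $h_U$ satisfies $C^{-1}t^{-B}h_1\le h_U\le Ch_1$ for some $B$.*

**Proof.** Apply Lemma 4.2 to $V^\vee$. Embed $V$ in $W=\mathcal O^M$ by $v\mapsto(s_p(v))$, and give $W$ the metric $\sum\kappa_p|x_p|^2$. The comparison with $h_1$ follows from the first claim of that lemma. The embedding intertwines $\mathbb D'$ with the operator
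$$(\mathbb D'x)_p=\lambda\,\partial x_p-\Bigl(d\mathfrak a_p+\sum_i\alpha_{p,i}\vartheta_i\Bigr)x_p-\sum_q\eta_{qp}x_q.$$
In the orthonormal frame, $-c\,\theta_W=\operatorname{diag}(\Theta_p)+H$, where
$$H_{pq}=(\kappa_p/\kappa_q)^{1/2}\eta_{qp}-2\lambda\,\delta_{pq}\sum_ik_{p,i}\,\partial t_i/t_i$$
and $\delta_{pq}$ is the Kronecker symbol.

By (4.1), the form $H$ is $\omega_P$-bounded, and so are its brackets with $\operatorname{diag}(\Theta_p)$ and with the adjoint of $\operatorname{diag}(\Theta_p)$. Diagonal matrices commute, so $[\theta_W,\theta_W^\dagger]$ and $\theta_W^2$ are $\omega_P$-bounded. So is $R_W=\operatorname{diag}(2\sum_ik_{p,i}\partial\bar\partial\log t_i)$.

If a ramified covering was used, take the direct sum over its sheets. Up to mutual boundedness, ordinary metrics and Poincaré type metrics pull back to metrics of the same kind. ∎

## 4.2. Global construction

**Proposition 4.4.** *There are a metric $h_0$ on $V|_Y$ and a controlling form $\Omega$ such that:*

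1. *$|\log(h_1^{-1}h_0)|\le CL$ and $\det h_0=h_{\det V}$;*
2. *the forms $R$, $[\theta,\theta^\dagger]$ and $\theta^2$ of $h_0$ are $\Omega$-bounded, and so is $R(h_1)$.*

**Proof.** Take a finite covering by neighbourhoods as in Lemma 4.3. Choose smooth functions $0\le f_U,g_U\le1$, compactly supported in $U$, with two properties. First, $f_U=0$ near $\operatorname{supp}dg_U$. Second, at each point $f_U=g_U=1$ for some $U$. Put
$$h_0'=\sum_Ug_U^2\,t^{Bf_U}h_U.$$
By the second property, $h_U\le Ch_1\le C'h_0'$.

Fix $y\in Y$. The terms with $g_U(y)=0$ vanish to fourth order at $y$ and may be ignored. The others define an embedding of $V$ in $W=\bigoplus W_U$, in which the metric of $W_U$ is multiplied by $g_U^2t^{Bf_U}$.

These scalar factors do not change $\theta_W^2$ or $[\theta_W,\theta_W^\dagger]$. They add to $R_{W_U}$ the scalar form
$$-B\,\partial\bar\partial(f_U\log t)-\partial\bar\partial\log g_U^2.$$
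The first term is $\omega_0$-bounded. The form $g_U^2\,\partial\bar\partial\log g_U^2$ is $\omega$-bounded and supported in $\operatorname{supp}dg_U$, where $t^{Bf_U}h_U=h_U\le C'h_0'$. So the second term is $\omega$-bounded after compression to $V$. Thus $\pi R_W\pi$, $\pi K_W\pi$ and $\pi\theta_W^2\pi$ are $\omega_0$-bounded, uniformly in $y$.

Put $u=\log(\det h_0'/h_{\det V})$. By Lemma 3.3, $|u|\le CL$. Take the trace of the second formula of Lemma 2.3. Since $\operatorname{tr}K_V=\operatorname{tr}R_V$, we get
$$c^{-1}|\beta_\xi|^2+c|\beta'_\xi|^2\le C|\xi|^2_{\omega_0}+\partial\bar\partial u(\xi,\bar\xi).$$
For large $C''$, the form $\Omega=dd^cu+C''\omega_0$ is therefore controlling, and $\beta$, $\beta'$ are $\Omega$-bounded. By Lemma 2.3, so are $R_V$, $K_V$ and $\theta_V^2$.

Put $h_0=e^{-u/r}h_0'$. This changes $R$ by an $\Omega$-bounded scalar form and leaves $[\theta,\theta^\dagger]$ and $\theta^2$ unchanged.

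The metric $h_1$ is induced from a sum of flat line bundles whose metrics are multiplied by the $g_U^2$. The same argument, with $B=0$ and using only the Gauss equation, bounds $R(h_1)$ by a controlling form. We add that form to $\Omega$. ∎

## 4.3. Calculation of the integrals

Let $n\ge2$, and put
$$I_T(h)=\int\chi_T\operatorname{tr}F(h)^2\wedge\omega^{n-2},\qquad I^R_T(h)=\int\chi_T\operatorname{tr}R(h)^2\wedge\omega^{n-2}.$$

**Lemma 4.5.** *Let $h'=he^s$ with $|s|\le CL$. Assume that $F(h)^{1,1}$ is $\Omega$-bounded and that $|E(h')|\le C\Lambda\Omega$. Then*
$$\liminf_{T\to\infty}\bigl(I_T(h')-I_T(h)\bigr)\ge0.$$
*The same statement holds with $R$ in place of $F$.*

**Proof.** Multiply (2.4) by $\chi_T\delta^{-2}$ and integrate. By (2.9) and Lemmas 2.6 and 2.7,
$$\int\delta^{-2}\Lambda\Pi\le C\int\delta^{-2}\bigl(L^2\Lambda\omega_1+L\,\Lambda\Omega\bigr)<\infty.$$
By (2.5),
$$I_T(h')-I_T(h)=2\int\bigl(\sqrt{-1}\operatorname{tr}(sF(h))^{1,1}+\Pi'\bigr)\wedge dd^c\chi_T\wedge\omega^{n-2}.$$
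The first part of the integrand is dominated by $C\min(1,\varphi/T)\,L\,\Omega\wedge\omega_1\wedge\omega^{n-2}$, so its integral tends to $0$. Since $0\le\Pi'\le\Pi$, inequality (2.8) bounds the second integral below by $-CT^{-1}\int\delta^{-2}\Lambda\Pi$.

The statement for $R$ is the case $\mathbb D=\bar\partial$, $\lambda=0$. ∎

**Proposition 4.6.** *We have $\lim_{T\to\infty}I_T(h_0)=-8\pi^2\int_X\operatorname{par-ch}_2(V_*)\,\omega^{n-2}$.*

**Proof.** *Step 1: the ordinary metric.* Near a point outside $Z$, let $\nabla$ be the flat Chern connection of the diagonal metric in a frame splitting $V_*$. Its residue on ${}^i\mathrm{Gr}_bV^\vee$ is $-b$.

For the embedding that defines $h_1$, the vector $\beta v$ is the normal part of the vector with entries
$$\Bigl(\nabla\xi+\sum a_i\vartheta_i\,\xi\Bigr)(v)+2\,\xi(v)\,\partial\log g_U.$$
The coefficient of $\vartheta_i$ in the bracket lies in ${}^iP_{<a_i}$. Hence, locally on $X\setminus Z$, both $\beta$ and $R(h_1)$ are bounded with respect to
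$$\omega+\sum|\sigma_i|^{2\epsilon}\sqrt{-1}\,\partial t_i\wedge\bar\partial t_i$$
for some $\epsilon>0$. The bound is uniform under small changes of the weights. By dominated convergence, the current $\operatorname{tr}R(h_1)^2$ on $X\setminus Z$ depends continuously on the weights.

For rational weights, $h_1$ is a smooth metric on the orbifold bundle. So in all cases this current is closed and represents $-8\pi^2\operatorname{par-ch}_2V_*$ on $X\setminus Z$.

By Lemma 2.7, $\delta^{-1}|\operatorname{tr}R(h_1)^2|$ is integrable on $X$. Cutting off near $Z$ by functions of $\delta$ shows that the current is closed on $X$. Thus $I_T^R(h_1)$ has the asserted limit.

*Step 2.* Apply Lemma 4.5 for $R$ to the pairs $(h_0,h_1)$ and $(h_1,h_0)$. This gives $I_T^R(h_0)-I_T^R(h_1)\to0$.

*Step 3.* By (2.2), it remains to show that
$$\int\chi_T\,\bar\partial\operatorname{tr}(\partial_{h_0}\theta\wedge\theta^\dagger)\wedge\omega^{n-2}\to0.$$

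Suppose $\lambda\ne0$. By (2.1), the trace equals $-\frac c\lambda\operatorname{tr}(\theta^2\wedge\theta^\dagger)$. This is $\Omega$-bounded by Proposition 4.4 and Lemma 2.5(1), applied in an $\Omega$-unitary coframe. After integration by parts, the integrand is dominated by $C\min(1,\varphi/T)\,\widehat\Omega^2\wedge\omega^{n-2}$. So the integral tends to $0$.

Suppose $\lambda=0$. Then the trace equals $\partial\operatorname{tr}(\theta\wedge\theta^\dagger)$. Let $\Phi=\sum\alpha\wedge\bar\alpha$, where the sum runs over the eigenvalues of $\theta$. By Lemma 3.4, $\Phi$ is a sum of push-forwards of closed forms, so it is a closed current. By Lemma 2.5(2), the difference $\operatorname{tr}(\theta\wedge\theta^\dagger)-\Phi$ is $\Omega$-bounded. After two integrations by parts, the integrand is dominated by $C\min(1,\varphi/T)\,\Omega\wedge\omega_1\wedge\omega^{n-2}$. Again the integral tends to $0$. ∎

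# 5. Polystability and Uniqueness

**Proposition 5.1.** *Let $h$ be an adapted Hermitian–Einstein metric. Then $(V_*,\mathbb D)$ is an $h$-orthogonal direct sum of stable objects of the same slope.*

**Proof.** Lemma 3.3 with $V'=V$ shows that the Einstein constant is $\gamma$. Let $V'$ be a saturated invariant subsheaf of rank $r'$, with projection $\pi$. By (2.7) and Lemma 3.3,
$$2\pi n\operatorname{par-deg}_\omega V'_*=\int_Y\bigl(r'\gamma-c^{-1}|\mathbb D\pi|^2\bigr)\,\omega^n.$$
Hence $\mu_\omega(V'_*)\le\mu_\omega(V_*)$.

If equality holds, then $\mathbb D\pi=0$, and $\pi$ extends holomorphically over $Y$. It is bounded, so it preserves every lattice on $X\setminus Z$. By reflexivity it preserves them on $X$. Thus $(V_*,\mathbb D)$ splits orthogonally into two good objects with adapted Hermitian–Einstein metrics. We conclude by induction on the rank. ∎

**Proposition 5.2.** *Let $h$ and $h'$ be adapted Hermitian–Einstein metrics. There is a decomposition of $(V_*,\mathbb D)$, orthogonal for both, such that $h'$ is a constant multiple of $h$ on each summand.*

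**Proof.** Write $h'=he^s$. By (2.6), $|s|$ is subharmonic on $Y$. By Lemma 2.6(3) it is subharmonic on $X$, and hence constant. Now (2.4) gives $\mathbb Ds=0$. So $s$ has constant eigenvalues, and its eigenspaces give the decomposition. ∎

# 6. Existence of Adapted Hermitian–Einstein Metric

Since direct summands are good, we may assume that $(V_*,\mathbb D)$ is stable. Take $h_0$ and $\Omega$ from Proposition 4.4, and put $E_0=E(h_0)$. Then $\operatorname{tr}E_0=0$ and $|E_0|\le C\Lambda\Omega$. By Lemma 2.7, $L|E_0|$ is integrable.

## 6.1. Dirichlet solutions

Let $S$ be a large regular value of $\varphi$, and put $Y_S=\{\varphi\le S\}$. Let $h_S=h_0e^{s_S}$ be the solution on $Y_S$ given by Proposition 2.4. The function $\operatorname{tr}s_S$ is harmonic with zero boundary values, so it vanishes.

Extend $s_S$ by zero, and put $M_S=\int|s_S|$. Since $|s_S|^2$ vanishes to second order on $\partial Y_S$, formula (2.4) gives
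$$\int_{Y_S}\Lambda\Pi_S=-\int_{Y_S}\operatorname{tr}(s_SE_0).\tag{6.1}$$

**Lemma 6.1.** *We have $|s_S|\le C(M_S+L)$, with $C$ independent of $S$.*

**Proof.** By (2.6), $\Delta|s_S|\ge-C_1\Lambda\Omega$ on $Y_S$. The inequality persists on $Y$, because $|s_S|$ is non-negative and vanishes on the boundary.

With $b$ as in Lemma 2.7, we get $\Delta(|s_S|+C_1b)\ge-C$ on $Y$. By Lemma 2.6(3), this holds on $X$. Green's formula bounds $|s_S|+C_1b$ above by its mean plus a constant. Since $|b|\le CL$, the claim follows. ∎

## 6.2. The use of stability

The extension argument in the next lemma is that of [S1, LN].

**Lemma 6.2.** *Let $V'\subset V|_Y$ be a saturated invariant subsheaf whose $h_0$-orthogonal projection satisfies $\mathbb D\pi\in L^2$. Then $V'$ extends to a saturated invariant subsheaf of $V$ on $X$.*

**Proof.** By (2.7), $\Lambda\operatorname{tr}R(V',h_0)$ is integrable. Work near a smooth point of $D$ outside $Z$, and trivialize $P_0V$. Let $\sigma$ be the pull-back of the Fubini–Study form by the Plücker map of $V'$. Then
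$$\sigma=-\sqrt{-1}\operatorname{tr}R(V',h_0)+dd^cf,\qquad|f|\le Ct.$$
Test against $\zeta\chi_T\,\omega^{n-1}$, where $\zeta$ is a local cut-off function. By Lemma 2.6(2), $\sigma\wedge\omega^{n-1}$ has locally finite mass.

So on almost every disc transversal to $D$, the Plücker map has finite area and extends over the puncture. By Levi's theorems, it is meromorphic across the smooth part of $D\setminus Z$, and then on all of $X$. It defines the required subsheaf. ∎

**Lemma 6.3.** *The numbers $M_S$ are bounded along any sequence $S\to\infty$.*

**Proof.** Suppose that $M_S\to\infty$ along a sequence, and put $v_S=s_S/M_S$. Then $\int|v_S|=1$ and $|v_S|\le C+CL/M_S$.

Let $(\mathbb Dv_S)_{xy}$ be the component of $\mathbb Dv_S$ from the $y$-eigenspace of $v_S$ to its $x$-eigenspace. The function
$$\Psi_M(x,y)=\frac{e^{M(x-y)}-1}{x-y}$$
is positive and increasing in $M$. For fixed $M$ and large $S$, formula (6.1) gives
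$$c^{-1}\int_{Y_S}\sum_{x,y}\Psi_M(x,y)\,|(\mathbb Dv_S)_{xy}|^2\le-\int\operatorname{tr}(v_SE_0)\le C.$$
So $v_S$ is locally bounded in $L^2_1$. A subsequence converges to some $v$, weakly in $L^2_{1,\mathrm{loc}}$ and almost everywhere. By dominated convergence, $\int|v|=1$ and $\int\operatorname{tr}(v_SE_0)\to\int\operatorname{tr}(vE_0)$. By lower semicontinuity, the displayed inequality holds for $v$.

Let $M\to\infty$. We find that $(\mathbb Dv)_{xy}=0$ for $x\ge y$, and that
$$c^{-1}\int\sum_{x<y}\frac{|(\mathbb Dv)_{xy}|^2}{y-x}\le-\int\operatorname{tr}(vE_0).\tag{6.2}$$
In particular every $\operatorname{tr}v^k$ is constant. So $v$ has constant eigenvalues $x_1<\dots<x_l$. Since $v$ is non-zero and trace-free, $l\ge2$.

For $k<l$, let $\pi_k$ be the projection onto the sum of the first $k$ eigenspaces. The component $(\mathbb D\pi_k)_{xy}$ equals $(\mathbb Dv)_{xy}/(x-y)$ if $x\le x_k<y$, and vanishes otherwise. Hence $(1-\pi_k)\mathbb D\pi_k=0$ and $\mathbb D\pi_k\in L^2$. Since $v=x_l-\sum_k(x_{k+1}-x_k)\pi_k$, inequality (6.2) becomes
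$$\sum_k(x_{k+1}-x_k)\int\bigl(\operatorname{tr}(\pi_kE_0)-c^{-1}|\mathbb D\pi_k|^2\bigr)\ge0.$$
At least one of these integrals is non-negative. By the theorem of Uhlenbeck–Yau and Lemma 6.2, the corresponding $\pi_k$ defines a proper non-zero saturated invariant subsheaf $V'$ of $V$. By (2.7) and Lemma 3.3, $\mu_\omega(V'_*)\ge\mu_\omega(V_*)$. This contradicts stability. ∎

## 6.3. End of the proof of Theorem 1.1

**Proposition 6.4.** *Any sequence of regular values $S\to\infty$ has a subsequence along which $h_S$ converges locally in $C^\infty$. The limit is a Hermitian–Einstein metric $h=h_0e^s$ with $\operatorname{tr}s=0$ and $|s|\le CL$.*

**Proof.** By Lemmas 6.1 and 6.3, $|s_S|\le CL$ uniformly. By (6.1), $s_S$ is locally bounded in $L^2_1$. So a subsequence converges in $L^1_{\mathrm{loc}}$.

By (2.6), the functions $|\log(h_S^{-1}h_{S'})|$ are subharmonic. The mean value inequality then shows that the convergence is locally uniform. Now apply Proposition 2.4(2). ∎

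We have $|\log(h_1^{-1}h)|\le CL$, so $h$ is adapted. Together with Chapter 5, this proves Theorem 1.1.

# 7. Energy Identity and Bogomolov–Gieseker Inequality

Let $n\ge2$, and put $I=-8\pi^2\int_X\operatorname{par-ch}_2(V_*)\,\omega^{n-2}$.

**Proposition 7.1.** *Every adapted Hermitian–Einstein metric $h$ satisfies*
$$(n-2)!\int_Y\bigl(|F(h)|^2-r\gamma^2\bigr)=I.$$

**Proof.** Both sides are additive. By Chapter 5, we may assume that $(V_*,\mathbb D)$ is stable and that $h$ is the metric of Proposition 6.4. By uniqueness, this metric does not depend on the chosen sequence.

By (2.3) and monotone convergence, the left side equals $\lim I_T(h)$, possibly $+\infty$. By Lemma 4.5 and Proposition 4.6, it is at least $I$.

For the opposite inequality, put
$$J_S(k)=\int_{Y_S}(1-\varphi/S)\operatorname{tr}F(k)^2\wedge\omega^{n-2}$$
for a metric $k$ on $Y_S$. The number $I_T(h_0)$ is an average of $J_S(h_0)$ over $T\le S\le2T$. So there are regular values $S\to\infty$ with $\limsup J_S(h_0)\le I$. We may assume that $h_S\to h$ along them.

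Put $\Xi_S=\sqrt{-1}\operatorname{tr}(s_SF(h_0))^{1,1}+\Pi_S'$. On $\partial Y_S$ we have $s_S=0$, so $\Xi_S$ is a multiple of $\partial\varphi\wedge\bar\partial\varphi$ there. Its restriction to the boundary therefore vanishes. The factor $1-\varphi/S$ vanishes there too. Hence (2.5) can be integrated by parts twice without boundary terms:
$$J_S(h_S)-J_S(h_0)=-\frac2S\int_{Y_S}\Xi_S\wedge dd^c\varphi\wedge\omega^{n-2}.$$
Since $|dd^c\varphi|_\omega\le C\delta^{-2}$, the right side is at most
$$\frac CS\int_{Y_S}\delta^{-2}\bigl(L\,\Lambda\Omega+\Lambda\Pi_S\bigr).$$
Multiply (2.4) by $\delta^{-2}$ and integrate over $Y_S$. Using $|s_S|\le CL$, we get
$$\int_{Y_S}\delta^{-2}\Lambda\Pi_S\le C\int_Y\bigl(L^2\delta^{-4}+L\,\delta^{-2}\Lambda\Omega\bigr).$$
The right side is finite and independent of $S$. Hence $\limsup J_S(h_S)\le I$. Now (2.3) and Fatou's lemma give the required inequality. ∎

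**Proof of Theorem 1.2.** We have $\partial\operatorname{tr}\theta=0$, by (2.1) if $\lambda\ne0$ and by Lemma 3.4 if $\lambda=0$. Hence $\operatorname{tr}F(h)=R(\det h)$. By Proposition 5.2 in rank one, $\det h$ is a constant multiple of $h_{\det V}$. So (2.3) gives
$$(n-2)!\int_Y\bigl(|\operatorname{tr}F(h)|^2-r^2\gamma^2\bigr)=-4\pi^2\int_X\operatorname{par-c}_1(V_*)^2\,\omega^{n-2}.$$
Divide this by $r$ and subtract it from the identity of Proposition 7.1. Since $|F^\perp|^2=|F|^2-r^{-1}|\operatorname{tr}F|^2$, the theorem follows. ∎

**Proof of Corollary 1.3.** The first claim is immediate from Theorems 1.1 and 1.2.

Suppose that $(V_*,\mathbb D)$ is polystable and that both characteristic numbers vanish. Then $\gamma=I=0$, and Proposition 7.1 gives $F(h)=0$.

Conversely, an adapted pluri-harmonic metric is Hermitian–Einstein with constant $0$. By Proposition 5.1, $(V_*,\mathbb D)$ is polystable of degree $0$. By Proposition 7.1, $I=0$. ∎
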